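\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CKh}{\operatorname{CKh}^{\pm}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\eps}{\varepsilon}

\title[Concordance homomorphisms from two saddle maps]{Ballinger's concordance homomorphisms from two saddle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Ballinger's invariant $\Phi$, built from the Lee and $E(-1)$ differentials on Khovanov homology, is a piecewise linear family of concordance homomorphisms bounding the slice genus. The difficult half of the bound comes from one explicit chain map, an iterated commutator of the saddle map with basepoint sliding homotopies.
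\end{abstract}

\maketitle

\section{Introduction}

A complex with two filtrations and one-dimensional homology determines a function on an interval: take a weighted sum of the filtrations, and ask how deep a generator of the homology can lie. This is Livingston's description \cite{livingston} of the Upsilon invariant of Ozsv\'ath, Stipsicz, and Szab\'o \cite{upsilon}, and Lewark and Lobb \cite{lewarklobb} found invariants of this kind in $\operatorname{sl}(n)$ homology. In \cite{phi}, Ballinger applied the recipe to his complex $C(K)$ from \cite{eminus}, which carries the Lee and $E(-1)$ differentials on Khovanov homology, and obtained a function $\Phi_K$ on $[0,2]$. Our purpose is to give a simpler proof of his main theorem about this function.

\begin{theorem}[Ballinger]\label{main}
The function $\Phi_K$ is an invariant of the knot $K \subset S^3$, and:
\begin{itemize}
\item $K \mapsto \Phi_K(\alpha)$ is a homomorphism from the smooth concordance group to $\mathbb{R}$ for every $\alpha \in [0,2]$.
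\item $\alpha \mapsto \Phi_K(\alpha)$ is continuous and piecewise linear for every $K$.
\item $|\Phi_K(\alpha)| \le 2g_4(K)\Lambda(\alpha)$, where $\Lambda(\alpha) = \min(\alpha,2-\alpha)$.
\end{itemize}
\end{theorem}

The complex $C(K)$ is a module over a polynomial ring in one variable $x$. It has an internal grading and a homological filtration, which $\Phi$ weights by $\alpha$ and $2-\alpha$. The usual map for a genus $g$ cobordism has degree $(-2g,0)$, so it gives the genus bound only for $\alpha \le 1$. For $\alpha > 1$ the argument in \cite{phi} is indirect. It inserts more and more twists into the bands of a ribbon surface, shows that $\Phi$ changes monotonically, and identifies the limit. This takes a comparison of $\Phi$ with Khovanov homology by homological perturbation, a crossing change inequality, Willis's Khovanov homology for links in $\#^r(S^2 \times S^1)$ \cite{willis}, the thinness of alternating knots, and the spanning tree bounds of \cite{dasbach}. We replace all of this by a second cobordism map.

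\begin{theorem}\label{twomaps}
Suppose that the knot diagrams $D$ and $D'$ differ by $m$ oriented band moves. Then there are $\Q[x]$-linear chain maps $s, f \colon C(D) \to C(D')$ of degrees $(-m,0)$ and $(0,-m)$, respectively, each of which is a quasi-isomorphism after setting $x = 1$.
\end{theorem}

The map $s$ is the product of the saddles. We get $f$ from $s$ by taking one commutator for each band, and each commutator trades a unit of filtration for a unit of internal grading. The homology of a knot is detected by the coefficient of a single generator, and just one of the $2^m$ terms of $f$ contributes to that coefficient.

Two results are quoted, both of which also underlie \cite{phi}: the isotopy invariance of the complex (Proposition~\ref{invariance}) and the classical normal form for cobordisms (Proposition~\ref{normalform}). Everything else is proved from the definition of $C(K)$. In particular, we use no result of \cite{phi}, none of the results on cobordism maps in \cite{eminus}, and no information about the Khovanov homology of any knot.

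The closest precedent for $f$ is in \cite{eminus}, where Ballinger observes that the usual maps of positive genus vanish on the homology of $C(K)/(x)$, and constructs different maps on that quotient for nonorientable cobordisms. The sliding homotopies are standard \cite{heddenni,bls}. Nahm \cite{nahm} has used them to define Khovanov maps for surfaces decorated with curves, and our formula was suggested by the action of first homology on Heegaard Floer cobordism maps \cite{triangles}. The unfiltered simplification of a crossing in Lemma~\ref{augmentation} is the mechanism behind the $E(-1)$ spectral sequence \cite{virtual,differentials}. The argument for $s$ is a version of Rasmussen's \cite{slice}, and the proof of concordance invariance adapts the doubling argument of Zemke \cite{zemke} and Levine--Zemke \cite{levinezemke}.

\section{A bifiltered complex from a diagram}

We recall the complex of \cite[Section 3]{eminus}, a form of the Khovanov--Rozansky construction \cite{kr}. We work over $\Q$, and have changed the signs of some generators.

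Modules have an internal grading and a filtration grading, and $\{i,j\}$ denotes a shift of these. A map \emph{has degree $(i,j)$} if it is homogeneous of internal degree $i$ and raises the filtration grading by at least $j$. Koszul signs are determined by the internal degree $|\cdot|$. We write $[d,f] = df - (-1)^{|f|}fd$, and call $f$ a chain map if $[d,f] = 0$.

A \emph{diagram} $D$ is an oriented link diagram in $S^2$ together with disjoint dotted arcs, meeting the link only at their ends, such that the union is connected. The crossings and dotted arcs are the \emph{sites} of $D$. Collapsing the dotted arcs gives a connected $4$-valent graph whose vertices are the sites, and the edges and regions of $D$ are those of this graph. Give each region a variable in bigrading $(-2,0)$, and let $R = R(D)$ be the polynomial $\Q$-algebra generated by the differences of these variables. The variable $x_e$ of an edge $e$ is the variable of the region on its left minus that of the region on its right. The $x_e$ generate $R$. One edge is chosen as base edge, and its variable is called $x$.

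Consider the free $R$-module on generators $1$ and $\theta$ in bigradings $(0,0)$ and $(1,0)$. It carries the exterior multiplication $\theta$ and the contraction $\partial$, with $\theta^2 = \partial^2 = 0$ and $\partial\theta + \theta\partial = 1$. Let $\Kos(\ell,q)$ be this module with the operator $d = \ell\partial + q\theta$, so that $d^2 = \ell q$.

At a site, let $X_0,X_1,X_2,X_3$ be the variables of the surrounding regions, in a cyclic direction fixed once and for all. Number them so that regions $0$ and $2$ are joined when the dotted arc is erased or the crossing is given its $0$-smoothing. Put
\[
a = X_0 - X_2, \qquad b = X_1 - X_3, \qquad c = X_1 - X_2 + X_3 - X_0.
\]
The operators $d_a = a\partial + bc\theta$ and $d_b = b\partial + ac\theta$ and the \emph{saddle} $\sigma = \partial - c\theta$ satisfy
\begin{equation}\label{saddle}
d_b\sigma + \sigma d_a = 0, \qquad d_a\sigma + \sigma d_b = 0, \qquad \sigma^2 = -c.
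\end{equation}
To a dotted arc assign $\Kos(a,bc)$, and to a crossing assign
\[
\Kos(a,bc)\{1,0\} \oplus \Kos(b,ac)\{-1,1\}, \qquad d = \begin{pmatrix} d_a & 0 \\ \sigma & d_b \end{pmatrix}.
\]
In either case $d^2 = abc = \frac13\sum_{i \in \Z/4}(X_i - X_{i+1})^3$. These terms sum to zero over the sites, because the two ends of each edge cancel.

\begin{defn}
The complex $C(D)$ is the tensor product over $R$ of the modules assigned to the sites, shifted by $\{0,-n_-\}$, where $n_-$ is the number of negative crossings. Set $\CKh(D) = C(D)/(x-1)$.
\end{defn}

The same construction applies to tangle diagrams. By \cite[Proposition 3.3]{eminus}, the result is an invariant of the tangle, up to filtered maps which are homotopy equivalences over the ring generated by the boundary edge variables. Capping off adjacent endpoints only identifies some region variables, so it is a change of base ring. The invariance theorem therefore takes the following form.

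\begin{prop}[\cite{eminus}]\label{invariance}
Let $D$ and $E$ be obtained from two diagrams of one oriented tangle by closing with the same $k+1$ side by side caps, and let $y_0,\dots,y_k$ be the variables of the caps. There are $\Q[y_0,\dots,y_k]$-linear chain maps $\phi \colon C(D) \to C(E)$ and $\psi \colon C(E) \to C(D)$ of degree $(0,0)$ which are inverse up to $\Q[y_0,\dots,y_k]$-linear homotopy.
\end{prop}

A dotted arc is an \emph{oriented band} if its four edges point alternately in and out. The band move replaces the two strands there by the other smoothing. It leaves the oriented graph, the ring $R$, and $n_-$ unchanged, and replaces the factor $\Kos(a,bc)$ by $\Kos(b,ac)$. If $D'$ is obtained from $D$ by band moves at distinct sites $1,\dots,m$, then applying $\sigma$ at each of them defines $R$-linear maps $s \colon C(D) \to C(D')$ and $s' \colon C(D') \to C(D)$ of degree $(-m,0)$. By \eqref{saddle}, these are chain maps and
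\begin{equation}\label{double}
s's = \pm c_1 \cdots c_m.
\end{equation}
Any family of disjoint oriented bands attached to a link or tangle can be presented this way, after an isotopy which shrinks the bands.

\section{Preliminaries on homotopies and homology}

For a site $v$, put $\ell_v = a$ if $v$ is a dotted arc and $\ell_v = c$ if $v$ is a crossing. The edge between regions $i$ and $i+1$ has variable $\pm(X_i - X_{i+1})$, with one sign for incoming edges and the other for outgoing edges. Hence, if a strand passes through $v$ from the edge $e$ to the edge $e'$, then
\begin{equation}\label{strand}
x_e - x_{e'} = \pm\ell_v.
\end{equation}
At an oriented band, opposite edges are both incoming or both outgoing, so
\begin{equation}\label{feet}
c = \pm(x_e + x_{e'})
\end{equation}
for an edge $e$ on one of the two strands and an edge $e'$ on the other.

Let $\xi_v$ be the operator on $C(D)$ which acts on the factor at $v$ by
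\[
\theta \quad \text{at a dotted arc}, \qquad \begin{pmatrix} 0 & -\sigma \\ 0 & 0 \end{pmatrix} \quad \text{at a crossing}.
\]
A \emph{sliding homotopy} is a $\Q$-linear combination of the $\xi_v$. Every sliding homotopy is $R$-linear and has degree $(1,-1)$, however many sites it involves.

\begin{lemma}\label{sliding}
If the edges $e$ and $e'$ lie on the same link component, then $x_e - x_{e'} = [d,\xi]$ for some sliding homotopy $\xi$.
\end{lemma}
\begin{proof}
We have $[d,\xi_v] = \ell_v$, by $\partial\theta + \theta\partial = 1$ at a dotted arc and by \eqref{saddle} at a crossing. Now sum \eqref{strand} along the component from $e$ to $e'$.
\end{proof}

Suppose that $D$ is a knot diagram with $n$ sites. It has $n+2$ regions, so $R$ is a polynomial ring in $n+1$ variables. By \eqref{strand}, the linear forms $x,\ell_1,\dots,\ell_n$ generate $R$, so they are independent and
\[
R = \Q[x,\ell_1,\dots,\ell_n].
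\]
Setting $x = 1$ and all $\ell_v = 0$ gives the unique homomorphism $\rho \colon R \to \Q$ which sends every edge variable to $1$.

Write $1_0,\theta_0$ and $1_1,\theta_1$ for the generators of the two summands at a crossing. The tensor products of generators form an $R$-basis of $C(D)$. Let $\omega$ be the one which is $1$ at every dotted arc and $\theta_1$ at every crossing, and define
\[
\eps \colon \CKh(D) \to \Q, \qquad \eps(z) = \rho(\text{coefficient of $\omega$ in $z$}).
\]

\begin{lemma}\label{augmentation}
For a knot diagram $D$, the map $\eps$ is a quasi-isomorphism, and $\eps\xi = 0$ for every sliding homotopy $\xi$.
\end{lemma}
\begin{proof}
In the factor at $v$, the image of $\xi_v$ lies in the span of $\theta$ or in the span of $1_0$ and $\theta_0$. This proves the second claim.

For the first, forget the filtration. At a crossing put $u = \theta_1 - b\theta_0$. Then
\[
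d\theta_0 = a1_0 + 1_1, \qquad du = ab(-1_0), \qquad d(-1_0) = cu.
\]
So the factor at this crossing is the direct sum of a copy of $\Kos(c,ab)$, with $u$ and $-1_0$ in the roles of $1$ and $\theta$, and a summand with basis $\theta_0, d\theta_0$. The latter is contractible, by the homotopy $d\theta_0 \mapsto \theta_0 \mapsto 0$. The coefficient of $u$ in the new basis equals the coefficient of $\theta_1$ in the old one. After discarding contractible summands on which $\eps$ vanishes, $\CKh(D)$ therefore becomes
\[
\Q[\ell_1,\dots,\ell_n] \otimes \textstyle\bigwedge^* \Q^n, \qquad d = d_- + d_+.
\]
Here $d_- = \sum_v \ell_v\partial_v$ is the Koszul differential, $d_+$ raises the exterior degree by one, and $\eps$ is the augmentation of the Koszul resolution of $\Q$. In particular, $\eps$ is a surjective chain map, and its kernel is acyclic for $d_-$.

Let $z \in \ker\eps$ be a nonzero $d$-cycle. Its part of lowest exterior degree, say $p$, is a $d_-$-cycle, so it equals $d_-w$ for some $w$ of exterior degree $p+1$. Then $z - dw$ lies in exterior degrees greater than $p$. The exterior degree is at most $n$, so repeating this shows that $\ker\eps$ is acyclic for $d$.
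\end{proof}

\section{The invariant of the filtered complex}

Let $D$ be a knot diagram. Multiplying the $R$-basis of $C(D)$ by the monomials in $\ell_1,\dots,\ell_n$ gives a bigraded $\Q[x]$-basis of $C(D)$, and hence a $\Q$-basis of $\CKh(D)$. For $\alpha \in [0,2]$, give a basis element in bigrading $(i,j)$ the weight $\alpha i + (2-\alpha)j$, and let $w_\alpha(z)$ be the least weight of a basis element appearing in $z$. Call a cycle in $\CKh(D)$ \emph{generating} if it is nonzero in the homology, which is one-dimensional by Lemma~\ref{augmentation}.

\begin{defn}
$\Phi_D(\alpha)$ is the supremum of $w_\alpha(z)$ over all generating cycles $z$.
\end{defn}

This is the function defined in \cite{phi}. Indeed, level $(i,j)$ of the bifiltration used there is the image of the part of $C(D)$ in internal grading at least $i$ and filtration grading at least $j$. Since $x$ lowers the internal grading, this is the span of the basis elements in bigradings $(i',j')$ with $i' \ge i$ and $j' \ge j$.

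\begin{prop}\label{pl}
The supremum is attained, and $\Phi_D$ is continuous and piecewise linear.
\end{prop}
\begin{proof}
The basis elements occupy finitely many filtration gradings $j$, and their internal gradings have an upper bound $I$. Let $\mu_j(z)$ be the least internal grading of a basis element of filtration grading $j$ appearing in $z$, or $\infty$ if there is none. Then
\[
w_\alpha(z) = \min\{\alpha\mu_j(z) + (2-\alpha)j : \mu_j(z) < \infty\}.
\]
This is continuous and piecewise linear in $\alpha$, and nondecreasing in the vector $\mu(z)$. The entries of $\mu(z)$ lie in $\Z_{\le I} \cup \{\infty\}$, which is a copy of $\N$ with its order reversed. A subset of $\N^r$ has finitely many minimal elements (Dickson's lemma). So there are generating cycles $z_1,\dots,z_N$ such that every generating cycle $z$ has $\mu(z) \le \mu(z_p)$ for some $p$. Thus $\Phi_D(\alpha) = \max_p w_\alpha(z_p)$ for all $\alpha$.
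\end{proof}

\begin{lemma}\label{monotone}
Let $D$ and $D'$ be knot diagrams. If a $\Q[x]$-linear chain map $F \colon C(D) \to C(D')$ of degree $(i,j)$ is a quasi-isomorphism after setting $x = 1$, then
\[
\Phi_{D'}(\alpha) \ge \Phi_D(\alpha) + \alpha i + (2-\alpha)j.
\]
\end{lemma}
\begin{proof}
Replacing a power of $x$ by $1$ can only raise the internal grading, so $w_\alpha(Fz) \ge w_\alpha(z) + \alpha i + (2-\alpha)j$. If $z$ is a generating cycle, so is $Fz$.
\end{proof}

Two diagrams of a knot $K$, cut open at their base edges, present the same tangle. Proposition~\ref{invariance} with $k = 0$ and Lemma~\ref{monotone} thus show that $\Phi_D$ depends only on $K$, and we denote it by $\Phi_K$. The diagram without sites has $C(D) = \Q[x]$, so $\Phi$ vanishes on the unknot.

\subsection{Connected sums and ribbon concordances}

\begin{prop}\label{additive}
$\Phi_{K_1 \# K_2} = \Phi_{K_1} + \Phi_{K_2}$.
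\end{prop}
\begin{proof}
Form the connected sum of diagrams $D_1$ and $D_2$ along their base edges. This adds no sites, and $R(D_1 \# D_2) = R(D_1) \otimes_{\Q[x]} R(D_2)$. Hence $\CKh(D_1 \# D_2) = \CKh(D_1) \otimes \CKh(D_2)$, with the product basis, and weights add. Put $t_r = \Phi_{K_r}(\alpha)$ and choose generating cycles $z_r$ with $w_\alpha(z_r) = t_r$. Then $z_1 \otimes z_2$ is a generating cycle of weight $t_1 + t_2$.

For the opposite inequality, let $V_r \subset \CKh(D_r)$ be the span of the basis elements of weight greater than $t_r$. No cycle in $V_r$ is generating, so $\eps$ vanishes on these cycles. There is therefore a linear functional $\lambda_r$ which agrees with $\eps$ on all cycles and vanishes on $V_r$. The functional $\lambda_1 \otimes \lambda_2$ kills boundaries and is nonzero on $z_1 \otimes z_2$, so it is nonzero on every generating cycle. It also kills every basis element of weight greater than $t_1 + t_2$. So every generating cycle has a term of weight at most $t_1 + t_2$.
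\end{proof}

Call a knot $J$ a \emph{fusion} of $K$ if, for some $k \ge 0$, it is obtained from the split union of $K$ and a $k$-component unlink by moves along $k$ disjoint oriented bands.

\begin{prop}\label{fusion}
If $J$ is a fusion of $K$, then $\Phi_J = \Phi_K$.
\end{prop}
\begin{proof}
Let $D$ be a diagram of $K$. Form $\widetilde D$ by placing $k$ circles side by side in a region next to the base edge, and joining each to that edge by a dotted arc. Let $y_1,\dots,y_k$ be the variables of the circles and put $y_0 = x$. At the $i$th new site $X_0 = X_2$, so $a = 0$ and $bc = (X_1 - X_0)^2 - (X_3 - X_0)^2 = \pm(y_i^2 - x^2)$. Therefore
\[
C(\widetilde D) = \Big(\bigotimes_{i=1}^k \Kos\big(0,\pm(y_i^2 - x^2)\big)\Big) \otimes_{\Q[x]} C(D),
\]
where the first factor is taken over $\Q[x,y_1,\dots,y_k]$. Let $\Theta = \theta \otimes \dots \otimes \theta$ be its top generator. For a polynomial $P$, let $\tau(P) \in \Q[x]$ be the coefficient of $y_1 \cdots y_k$ after $P$ has been reduced using the relations $y_i^2 = x^2$. Define $\iota \colon C(D) \to C(\widetilde D)$ and $\pi \colon C(\widetilde D) \to C(D)$ by
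\[
\iota(z) = \Theta \otimes z, \qquad \pi(P\Theta \otimes z) = \tau(P)z,
\]
with $\pi = 0$ on multiples of the other generators of the first factor. Both maps have degree $(k,0)$. They are chain maps because $d\Theta = 0$ and $\tau$ kills multiples of $y_i^2 - x^2$.

Cut $\widetilde D$ open by removing a ball which meets each of the $k+1$ components in one small cap, namely a thin neighborhood of a tree in the region containing the circles. By general position the bands miss this ball. Shrinking them in the complementary tangle gives a diagram $E$ in which they are sites, and $k$ band moves turn $E$ into a diagram $E'$ of $J$. Let $\phi$ and $\psi$ be the maps of Proposition~\ref{invariance} between $C(\widetilde D)$ and $C(E)$. Then
\[
F = s\phi\iota \colon C(D) \to C(E'), \qquad G = \pi\psi s' \colon C(E') \to C(D)
\]
both have degree $(0,0)$.

Since $J$ is a knot, the bands join the components $0,\dots,k$ in a tree. Root it at $0$, and let $p(i)$ be the parent of $i$. By \eqref{double}, \eqref{feet}, and Lemma~\ref{sliding}, the map $s's$ is homotopic to multiplication by $\pm P$, where
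\[
P = \prod_{i=1}^k (y_i + y_{p(i)}).
\]
As $\phi$ and $\psi$ commute with the $y_i$, it follows that $GF$ is homotopic over $\Q[x]$ to $\pm\pi P\iota = \pm\tau(P)$. The only monomial of degree $k$ on which $\tau$ is nonzero is $y_1 \cdots y_k$. It occurs exactly once in the expansion of $P$: for a leaf $i \ne 0$, the variable $y_i$ must be taken from the $i$th factor, and we can delete that leaf and continue. Thus $\tau(P) = 1$.

After setting $x = 1$ both homologies are one-dimensional, so $F$ and $G$ are both quasi-isomorphisms. Apply Lemma~\ref{monotone} to each.
\end{proof}

\section{Commutators of saddles and the slice genus bound}

\begin{proof}[Proof of Theorem~\ref{twomaps}]
Number the band sites $1,\dots,m$. By Lemma~\ref{sliding}, every edge variable acts as $1$ on the homology of $\CKh(D)$. By \eqref{double} and \eqref{feet}, $s's$ acts there as $\pm 2^m$. Both homologies are one-dimensional, so $s$ is a quasi-isomorphism after setting $x = 1$.

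To construct $f$, consider the form $a_r$ at the $r$th band of $D$. On $C(D)$ we have $a_r = [d,\xi_r]$, where $\xi_r$ is multiplication by $\theta$ at that site. By \eqref{strand}, $a_r$ is a difference of two edge variables. The diagram $D'$ has the same edge variables and is also a knot, so Lemma~\ref{sliding} gives a sliding homotopy $\eta_r$ on $C(D')$ with $a_r = [d,\eta_r]$. For an $R$-linear chain map $h \colon C(D) \to C(D')$, put
\[
A_r(h) = \eta_r h - (-1)^{|h|} h\xi_r.
\]
This is again an $R$-linear chain map, since $[d,A_r(h)] = a_r h - h a_r = 0$. The operation $A_r$ adds $(1,-1)$ to the degree, and $s$ has degree $(-m,0)$. So
\[
f = A_m \cdots A_1(s)
\]
is a chain map of degree $(0,-m)$.

Now set $x = 1$, and let $\eps$ and $\eps'$ be the maps of Lemma~\ref{augmentation} for $D$ and $D'$. They are defined by the same homomorphism $\rho$ and the same generator $\omega$. Every term in the expansion of $f$ other than $\pm s\xi_1 \cdots \xi_m$ has some $\eta_r$ on the left, and is therefore killed by $\eps'$. Up to an overall sign, the remaining term acts at each band by $\sigma\theta = \partial\theta$, the projection onto the generator $1$, and this does not change the coefficient of $\omega$. Hence
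\[
\eps' f = \pm\eps.
\]
Since $\eps$ and $\eps'$ are quasi-isomorphisms, so is $f$.
\end{proof}

It remains to cut an arbitrary cobordism into pieces of the two kinds we have treated. For this we use the normal form of Kawauchi, Shibuya, and Suzuki; see also \cite[Section 2.6]{grid}.

\begin{prop}[\cite{kss}]\label{normalform}
If the knots $K$ and $K'$ are joined by a smooth, connected, oriented cobordism of genus $g$ in $S^3 \times [0,1]$, then there are fusions $J$ of $K$ and $J'$ of $K'$ such that $J'$ is obtained from $J$ by moves along $2g$ disjoint oriented bands.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We showed after Lemma~\ref{monotone} that $\Phi_K$ is a knot invariant, and it is continuous and piecewise linear by Proposition~\ref{pl}. Let $K,K',J,J'$ be as in Proposition~\ref{normalform}. Applying Lemma~\ref{monotone} to the two maps of Theorem~\ref{twomaps}, with $m = 2g$, gives
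\[
\Phi_{J'}(\alpha) \ge \Phi_J(\alpha) - 2g\alpha \qquad \text{and} \qquad \Phi_{J'}(\alpha) \ge \Phi_J(\alpha) - 2g(2-\alpha).
\]
Band moves are reversible, so the same holds with $J$ and $J'$ exchanged. By Proposition~\ref{fusion},
\[
|\Phi_K(\alpha) - \Phi_{K'}(\alpha)| \le 2g\Lambda(\alpha).
\]
Taking $g = 0$ shows that $\Phi$ is a concordance invariant, and then it is a homomorphism by Proposition~\ref{additive}. Taking $K'$ to be the unknot and $g = g_4(K)$ gives the slice genus bound.
\end{proof}

\end{document}
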